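# Random Signal Directions Give a Short Proof That a Helper Removes the Secrecy Penalty in the Interference Channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keeping messages confidential normally costs generalized degrees-of-freedom (GDoF). Chen and Li showed that one helper cancels this cost in the two-user symmetric Gaussian interference channel: for almost all channel coefficients, the secure sum GDoF is the "W" curve of Etkin, Tse and Wang. This work gives a short proof of their theorem. The three transmitters send bounded digits along one set of randomly chosen real directions. A single union bound separates the received points, and a single entropy calculation gives the secure rate in every interference regime. No Diophantine approximation, outage set or symbol error analysis is needed. The proof also shows that the "W" curve holds for *all* channel coefficients when the direct and cross links differ in strength. When the strengths are equal, it suffices that two explicit ratios be irrational.

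## I. Introduction

Information-theoretic secrecy began with Shannon [1] and Wyner [2], and was later extended to interference channels with confidential messages (see, e.g., [3]–[5]). Without secrecy, the sum GDoF of the two-user symmetric Gaussian interference channel is the "W" curve [6]. Secrecy lowers this curve [5]. Chen and Li [7] proved that a jamming helper restores it, extending a result of Xie and Ulukus [4] for links of equal strength. Related work treats the wiretap channel with a helper [8] and the use of common randomness [9].

This work concerns the proof of the theorem in [7]. That proof uses pulse amplitude modulation (PAM), distinguishes five regimes and rests on eight lemmas. Its main difficulty is that two large PAM symbols can almost cancel at a receiver. It therefore has to bound the measure of the channel coefficients for which this happens (cf. [10], [11]), and the resulting outage set changes with the power. The same technique is used in [8].

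We keep the alignment, the common/private power split and the leakage argument of [7], and make two changes.

- Each common PAM symbol becomes a random linear combination of many *bounded* digits. Bounded digits that arrive at different power levels cannot cancel, so we can average over the signal design while the channel stays fixed.
- Each private PAM symbol becomes a *continuous uniform* variable. It fits into the gaps of the received constellation, so the output entropy can be read off without estimating any symbol.

Both changes have precedents. Sending several integer streams along real directions comes from real interference alignment [10], and digit expansions were used for GDoF in [12]. Wu, Shamai and Verdú [13] used self-similar inputs to handle arbitrary irrational direct gains with rational cross gains. Closest in spirit, Stotz and Bölcskei [14] avoid Diophantine conditions by perturbing a parameter of the input, using a deep theorem of Hochman. With independent directions, the elementary estimate behind projection theorems (cf. [15]) is enough. The uniform-variable entropy identity is the device of Ozarow and Wyner [16], and sums of discrete and continuous inputs were applied to interference channels in [17].

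Sections II and III give the model and the theorem, and Section IV illustrates the scheme. Achievability is proved in Sections V and VI, the converse is in Section VII, and Section VIII concludes. The converse and the wiretap coding lemma are known results that [7] quotes. We include their short proofs so that only textbook facts are assumed. We write $\mathbb I$, $\mathbb H$ and $\mathrm h$ for mutual information, entropy and differential entropy, $\langle\cdot,\cdot\rangle$ for the inner product, and $(x)^+=\max\{x,0\}$. All logarithms are binary. The indices $k,\ell$ always satisfy $\{k,\ell\}=\{1,2\}$.

## II. System model

The model is that of [7]. Let $\alpha\ge0$, $P\ge1$ and $\rho\triangleq\sqrt P$. In each channel use, receiver $k$ observes

$$
y_k=\rho\,h_{kk}x_k+\rho^{\alpha}\,(h_{k\ell}x_\ell+h_{k3}x_3)+z_k . \tag{1}
$$

The inputs satisfy $\mathbb E|x_j|^2\le1$, the noises $z_k\sim\mathcal N(0,1)$ are independent across receivers and time, and the coefficients $h_{kj}\in(1,2]$ are known to all nodes. We allow any real $P$ and $\alpha$. This includes the case in [7] where $\rho$ and $\rho^\alpha$ are powers of two.

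Transmitter $k$ encodes a uniform message $w_k$ of rate $R_k$ into $n$ channel uses, using private randomness. Transmitter 3 is the helper, and its signal depends only on its own private randomness. The messages and the three sources of randomness are mutually independent.

A pair $(R_1,R_2)$ is achievable if, for every $\epsilon>0$ and all large $n$, some code has error probabilities at most $\epsilon$ and satisfies

$$
\mathbb I(w_1;y_2^n)\le n\epsilon,\qquad \mathbb I(w_2;y_1^n)\le n\epsilon .
$$

Let $C_{\rm sum}$ be the supremum of $R_1+R_2$ over achievable pairs. The secure sum GDoF is

$$
d_{\rm sum}\triangleq\lim_{P\to\infty}\frac{C_{\rm sum}}{\frac12\log P}=\lim_{\rho\to\infty}\frac{C_{\rm sum}}{\log\rho}.
$$

## III. Main result

The statement involves the two ratios

$$
g_k\triangleq\frac{h_{kk}\,h_{\ell3}}{h_{\ell k}\,h_{k3}}\in\Big(\frac14,\,4\Big),\qquad k=1,2. \tag{2}
$$

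**Theorem 1.** *Let $\alpha\ge0$ and $\{h_{kj}\}\in(1,2]^{2\times3}$. If $\alpha=1$, assume that $g_1$ and $g_2$ are irrational. Then*

$$
d_{\rm sum}=\begin{cases}
2(1-\alpha) & \text{for } 0\le\alpha\le\frac12\\
2\alpha & \text{for } \frac12\le\alpha\le\frac23\\
2(1-\alpha/2) & \text{for } \frac23\le\alpha\le1\\
\alpha & \text{for } 1\le\alpha\le2\\
2 & \text{for } \alpha\ge2 .
\end{cases} \tag{3}
$$

When the other coefficients are fixed, $g_k$ is rational for only countably many values of $h_{kk}$. Hence (3) holds for all $\alpha$ at once, for all coefficients outside a set of Lebesgue measure zero. This gives [7, Theorem 1].

Some condition at $\alpha=1$ is unavoidable. If $h_{1j}=h_{2j}$ for all $j$, the two receivers are then statistically identical and $C_{\rm sum}=0$.

## IV. Scheme example

We first describe the idea informally for $\alpha=3/4$, where the goal is $5/8$ GDoF per user. Fix a large integer $q$. Transmitter $j$ draws a vector $a_j$ of $r$ digits from $\{0,\dots,q-1\}$, where $q^r$ is roughly $\rho^{3/8}$. It converts this vector to the real number $\langle\omega,a_j\rangle$, using a vector $\omega$ that is the same for all three transmitters. User $k$ also adds a weak uniform signal $\rho^{-3/4}p_k$. After alignment and scaling, receiver 1 sees

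$$
\big\langle\omega,\ \rho g_1a_1+\rho^{3/4}(a_2+a_3)\big\rangle+\rho^{1/4}g_1p_1+p_2+\text{noise}.
$$

Because $q$ does not grow with $\rho$, a change of order $\rho$ in one coordinate cannot be offset by the term $\rho^{3/4}(a_2+a_3)$, whatever $g_1$ is. A random $\omega$ then spreads the roughly $\rho^{3/4}$ values of the inner product over a range of roughly $\rho$, with gaps of at least $\rho^{1/4}$.

The signal $\rho^{1/4}g_1p_1$ fits into these gaps, so user 1 obtains about $3/8+1/4=5/8$ GDoF. Of the $\log q$ bits in each digit of $a_2$, the sum $a_2+a_3$ reveals at most one.

The following lemma makes the claim about the gaps precise for every $\alpha$. Define

$$
\lambda\triangleq\min\Big\{1,\ \frac\alpha2,\ (2\alpha-1)^+\Big\},\qquad
r\triangleq\Big\lfloor\frac{\lambda\log\rho}{\log(8q)}\Big\rfloor,\qquad
\Delta\triangleq\rho^{(1-\alpha)^+}. \tag{4}
$$

If $r=0$, vectors of length $r$ are empty and their inner products are zero.

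**Lemma 1.** *Under the assumptions of Theorem 1, fix an integer $q\ge3$ and let $\mathcal D\triangleq\mathbb Z\cap(-2q,2q)$. For every sufficiently large $\rho$ there is an $\omega\in\mathbb R^r$ with $\|\omega\|_1\le\frac1{4q}$ such that*

$$
\big|\langle\omega,\ \rho g_ka+\rho^\alpha b\rangle\big|\ge\Delta \tag{5}
$$

*for $k=1,2$ and all $a,b\in\mathcal D^r$ that are not both zero.*

*Proof.* See Section VI. ∎

## V. Achievability

One scheme covers all $\alpha\ge0$. Fix $q\ge3$, let $\rho$ be large, and take $\omega$ from Lemma 1. This vector is a fixed, public part of the code.

### 1) Codebook generation and signal mapping

User $k$ draws a wiretap codebook with i.i.d. symbols $v_k$, and sends

$$
x_k=\frac{h_{\ell3}}{h_{\ell k}}\,v_k . \tag{6}
$$

The helper sends i.i.d. symbols $x_3$. The resulting rates are given by the standard inner bound of Liu, Marić, Spasojević and Yates.

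**Lemma 2** (cf. [3, Theorem 2]). *Let $v_1,v_2,x_3$ be independent, with $|v_k|\le\frac12$ and $|x_3|\le1$. Under (1) and (6), every pair satisfying*

$$
0\le R_k<\mathbb I(v_k;y_k)-\mathbb I(v_k;y_\ell\,|\,v_\ell),\qquad k=1,2,
$$

*is achievable.*

*Proof.* See the Appendix. ∎

### 2) Constellation and signal alignment

Let $a_1,a_2,a_3$ be uniform on $\{0,\dots,q-1\}^r$ and let $p_1,p_2$ be uniform on $[0,\frac14]$, all independent. Set

$$
v_k=\langle\omega,a_k\rangle+\rho^{-\alpha}p_k,\qquad x_3=\langle\omega,a_3\rangle .
$$

Since $|\langle\omega,a_j\rangle|\le\frac14$, Lemma 2 applies. Put $b_k\triangleq a_\ell+a_3$, $\bar y_k\triangleq y_k/h_{k3}$ and $\bar z_k\triangleq z_k/h_{k3}$. By (1), (2) and (6),

$$
\bar y_k=\rho g_kv_k+\rho^\alpha\langle\omega,b_k\rangle+p_\ell+\bar z_k . \tag{7}
$$

Expanding $v_k$ gives

$$
\bar y_k=s_k+\rho^{1-\alpha}g_kp_k+p_\ell+\bar z_k,\qquad
s_k\triangleq\langle\omega,\ \rho g_ka_k+\rho^\alpha b_k\rangle . \tag{8}
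$$

Two distinct values of $(a_k,b_k)$ differ by a nonzero element of $\mathcal D^r\times\mathcal D^r$. By Lemma 1, the corresponding values of $s_k$ are at least $\Delta$ apart.

### 3) Secure rate analysis

Let $u_k$ denote the term $\rho^{1-\alpha}g_kp_k$ of (8) if $\alpha\le1$, and the term $p_\ell$ if $\alpha>1$. In either case $u_k$ is uniform on an interval whose length lies between $\Delta/16$ and $\Delta$. The translates of this interval by the values of $s_k$ therefore do not overlap, and

$$
\begin{aligned}
\mathrm h(\bar y_k)&\ge\mathrm h(s_k+u_k)\\
&=\mathbb H(a_k,b_k)+\mathrm h(u_k)\\
&\ge r\log q+\mathbb H(b_k)+\log\Delta-4,
\end{aligned} \tag{9}
$$

where the first step drops independent summands, and the last uses the independence of $a_k$ and $b_k$.

Next, $\mathrm h(X+Z)-\mathrm h(Z)=\mathbb I(X;X+Z)\le\mathbb H(X)$ for a discrete $X$ independent of $Z$. Applying this to (7) gives

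$$
\mathrm h(\bar y_k\,|\,v_k)\le\mathbb H(b_k)+\mathrm h(p_\ell+\bar z_k)\le\mathbb H(b_k)+3, \tag{10}
$$

where the last step holds because $p_\ell+\bar z_k$ has variance less than 2. Subtracting (10) from (9), we obtain

$$
\mathbb I(v_k;y_k)\ge r\log q+\log\Delta-7. \tag{11}
$$

For the leakage, (7) shows that $\bar y_k-\rho g_kv_k$ is a function of $(b_k,\,p_\ell+\bar z_k)$. Also, $v_k$ is independent of $(a_\ell,a_3,p_\ell,\bar z_k)$. By data processing,

$$
\begin{aligned}
\mathbb I(v_\ell;y_k\,|\,v_k)&\le\mathbb I(a_\ell,p_\ell;\ b_k,\ p_\ell+\bar z_k)\\
&=\mathbb H(b_k)-\mathbb H(a_3)+\mathbb I(p_\ell;p_\ell+\bar z_k)\\
&\le r+1,
\end{aligned} \tag{12}
$$

where the last step holds because $b_k$ takes at most $(2q)^r$ values and $p_\ell$ has smaller variance than the Gaussian $\bar z_k$.

The bounds (11) and (12) hold for both users. For large $\rho$, Lemma 2 thus yields

$$
C_{\rm sum}\ge2\big(r(\log q-1)+\log\Delta-8\big).
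$$

Substituting (4) gives

$$
\liminf_{\rho\to\infty}\frac{C_{\rm sum}}{\log\rho}\ \ge\ 2\lambda\,\frac{\log q-1}{\log q+3}+2(1-\alpha)^+ .
$$

The left side does not depend on $q$. Letting $q\to\infty$ gives the lower bound $2\lambda+2(1-\alpha)^+$. On the five ranges in (3), $\lambda$ equals $0$, $2\alpha-1$, $\alpha/2$, $\alpha/2$ and $1$, respectively, so this lower bound is the right side of (3).

## VI. Proof of Lemma 1

If $\alpha\le\frac12$, then $r=0$ and there is nothing to prove. Let $\alpha>\frac12$, so that $r\to\infty$ as $\rho\to\infty$. By (4),

$$
\frac{\rho^{\max\{1,\alpha\}}}{\Delta}=\rho^{\alpha}\ge(8q)^{2r},\qquad
\frac{\rho^{\min\{1,\alpha\}}}{\Delta}=\rho^{\min\{1,\,2\alpha-1\}}\ge(8q)^{r}. \tag{13}
$$

For $a,b\in\mathcal D^r$, write $e\triangleq\rho g_ka+\rho^\alpha b$. There is a constant $c>0$, depending only on $q,g_1,g_2$ and $\alpha$, such that for all large $\rho$

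$$
\|e\|_\infty\ge\begin{cases}
c\,\rho^{\max\{1,\alpha\}} & \text{if } a\ne0 \text{ and } b\ne0\\
c\,\rho^{\min\{1,\alpha\}} & \text{if exactly one of } a,b \text{ is zero.}
\end{cases} \tag{14}
$$

The second line is immediate from $g_k>\frac14$. For the first line, one coordinate suffices:

- If $\alpha<1$, take $i$ with $a(i)\ne0$. Then $|e(i)|\ge\rho/4-2q\rho^\alpha$.
- If $\alpha>1$, take $i$ with $b(i)\ne0$. Then $|e(i)|\ge\rho^\alpha-8q\rho$.
- If $\alpha=1$, take $i$ with $a(i)\ne0$. Then $|e(i)|/\rho=|g_ka(i)+b(i)|$ lies in a fixed finite set, and it is nonzero because $g_k$ is irrational.

Now draw the coordinates of $\omega$ independently and uniformly from $[0,\frac1{4qr}]$, so that $\|\omega\|_1\le\frac1{4q}$. Condition on all coordinates except one at which $|e(i)|$ is largest. The event $|\langle\omega,e\rangle|<\Delta$ confines the remaining coordinate to an interval of length $2\Delta/\|e\|_\infty$. Hence

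$$
\Pr\big[\,|\langle\omega,e\rangle|<\Delta\,\big]\le\frac{8qr\,\Delta}{\|e\|_\infty}. \tag{15}
$$

For each $k$, at most $(4q)^{2r}$ pairs $(a,b)$ fall under the first line of (14), and at most $2(4q)^r$ under the second. By (13)–(15) and the union bound, the probability that (5) fails for some $k,a,b$ is at most

$$
2\cdot\frac{8qr}{c}\left(\frac{(4q)^{2r}}{(8q)^{2r}}+\frac{2(4q)^r}{(8q)^r}\right)\le\frac{48q}{c}\,r\,2^{-r}.
$$

This is less than 1 for all large $\rho$, so a suitable $\omega$ exists. ∎

## VII. Converse

As in [7], the converse ignores secrecy and uses the bounds of [6], whose derivation we recall. In this section all signals are vectors of length $n$. The symbol $\lesssim$ hides $n$ times an absolute constant, together with the $o(n)$ term in Fano's inequality.

Reveal $x_3$ to both receivers. It is independent of the messages, the other inputs and the noises, so receiver $k$ is left with

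$$
\tilde y_k=\rho h_{kk}x_k+\phi_\ell,\qquad \phi_\ell\triangleq\rho^\alpha h_{k\ell}x_\ell+z_k .
$$

Observe that

$$
\tilde y_k-\rho^{1-\alpha}\frac{h_{kk}}{h_{\ell k}}\,\phi_k=\rho^\alpha h_{k\ell}x_\ell+z_k-\rho^{1-\alpha}\frac{h_{kk}}{h_{\ell k}}\,z_\ell . \tag{16}
$$

Each bound below begins with Fano's inequality and ends with the Gaussian maximum-entropy bound, which we apply to (16) for the conditional entropies. First,

$$
nR_k\lesssim\mathbb I(x_k;\tilde y_k\,|\,x_\ell)\lesssim n\log\rho .
$$

Second,

$$
\begin{aligned}
n(R_1+R_2)&\lesssim\sum_{k=1}^2\mathbb I(x_k;\tilde y_k,\phi_k)\\
&=\sum_{k=1}^2\big[\mathrm h(\phi_k)+\mathrm h(\tilde y_k|\phi_k)-\mathrm h(z_\ell)-\mathrm h(\phi_\ell)\big]\\
&\lesssim2n\max\{\alpha,1-\alpha\}\log\rho ,
\end{aligned}
$$

where $\mathrm h(\phi_1)$ and $\mathrm h(\phi_2)$ cancel in the sum. Third,

$$
\begin{aligned}
n(R_1+R_2)&\lesssim\mathbb I(x_1;\tilde y_1)+\mathbb I(x_2;\tilde y_2,\phi_2\,|\,x_1)\\
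&=\big[\mathrm h(\tilde y_1)-\mathrm h(\phi_2)\big]+\big[\mathrm h(\phi_2)+\mathrm h(\tilde y_2|\phi_2,x_1)-\mathrm h(z_1,z_2)\big]\\
&\lesssim n\big(\max\{1,\alpha\}+(1-\alpha)^+\big)\log\rho .
\end{aligned}
$$

Together these give

$$
\limsup_{\rho\to\infty}\frac{C_{\rm sum}}{\log\rho}\le\min\big\{2,\ 2\max\{\alpha,1-\alpha\},\ \max\{\alpha,2-\alpha\}\big\},
$$

which is the right side of (3). This completes the proof of Theorem 1. ∎

## VIII. Conclusion

We derived the secure "W" curve of Chen and Li from one input distribution, one union bound and one entropy calculation. The averaging is over the signal directions, which the code designer controls, so no outage set of channels arises. As a result, no channel coefficients are excluded when $\alpha\ne1$, and only those with a rational $g_1$ or $g_2$ are excluded when $\alpha=1$.

## Appendix: Proof of Lemma 2

The result in [3] is stated for finite alphabets. We recall the usual random binning argument, which does not need that restriction.

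Let $L_k\triangleq\mathbb I(v_k;y_\ell|v_\ell)=\mathbb I(v_k;y_\ell,v_\ell)$. Fix $\epsilon>0$ and put $R_k'\triangleq(L_k-\epsilon)^+$. Draw $2^{n(R_k+R_k')}$ codewords $v_k^n(w_k,w_k')$ with i.i.d. entries distributed as $v_k$, and let $\mathcal B$ denote the two codebooks. Transmitter $k$ chooses $w_k'$ uniformly at random. Every channel input has magnitude at most 1, so the power constraints hold.

Averaged over the other user's codebook, the channels $v_k\to y_k$ and $v_k\to(y_\ell,v_\ell)$ are memoryless. The random coding theorem gives two decoders whose average error probabilities vanish:

- Since $R_k+R_k'<\mathbb I(v_k;y_k)$, the pair $(w_k,w_k')$ can be decoded from $y_k^n$.
- Since $R_k'<L_k$ or $R_k'=0$, the index $w_k'$ can be decoded from $(w_k,y_\ell^n,v_\ell^n)$.

Consequently,

$$
\begin{aligned}
\mathbb I(w_k;y_\ell^n|\mathcal B)&\le\mathbb I(w_k;y_\ell^n\,|\,v_\ell^n,\mathcal B)\\
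&=\mathbb I(w_k,w_k';y_\ell^n\,|\,v_\ell^n,\mathcal B)-\mathbb I(w_k';y_\ell^n\,|\,w_k,v_\ell^n,\mathcal B)\\
&\le nL_k-nR_k'+o(n)\ \le\ n\epsilon+o(n).
\end{aligned}
$$

The first step uses the independence of $w_k$ and $(v_\ell^n,\mathcal B)$. In the second line, the first term is at most $\mathrm h(y_\ell^n|v_\ell^n)-\mathrm h(y_\ell^n|v_1^n,v_2^n)=nL_k$, and the second is at least $nR_k'-o(n)$ by Fano's inequality.

The sum of the two error probabilities and the two leakages per channel use thus has mean at most $2\epsilon+o(1)$ over $\mathcal B$. Some fixed pair of codebooks does at least as well. Since $\epsilon$ is arbitrary, $(R_1,R_2)$ is achievable. ∎
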